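# Level loops of Eulerian orientations and critical Liouville quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a scaling limit for the six-vertex model on random planar maps with a long boundary, that is, for quartic Eulerian orientations with a weight $\omega$ per alternating vertex. Suppose that $\omega=2\cos(\pi/p)$ for an integer $p\ge2$, which includes the ice model. Then the tree of nested level loops, with their lengths, volumes and signs, converges to that of a nested $\mathrm{CLE}_4$ on an independent critical Liouville quantum gravity disk. The limiting heights form a Gaussian free field, whose constant we compute. For every other $\omega\in[0,2)$, we prove the same convergence for the first generations of loops.

## 1. Introduction

Planar maps were first counted by recursive methods [Tut63]. Bijections with trees [Sch98] later explained the formulas, and led to the convergence of large random maps to the Brownian sphere [LG13, Mie13]. When a map carries a critical model of statistical physics, the expected limit is instead a Liouville quantum gravity (LQG) surface, decorated by an independent conformally invariant object.

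We study this question for *Eulerian orientations* of quartic maps, with a weight $\omega$ for each vertex at which ingoing and outgoing edges alternate. This is the six-vertex model, and $\omega=1$ is the ice model. By duality, a configuration is a quadrangulation with a height function. In the physics literature [Kos00, ZJ00], the model is predicted to describe a free field coupled to gravity. In probabilistic terms, the limit should be the critical ($\gamma=2$) LQG with an independent Gaussian free field (GFF).

As far as we know, the rigorous results for $\omega<2$ are enumerative or bijective. The generating function was found for $\omega\in\{0,1\}$ in [BE20], and for all $\omega$ in [EZ20, BE25]. Albenque, Duchi and Schabanel [ADS26] recently encoded the ice model by charged trees, through a recursive decomposition of quadrangulations with a boundary, called *patches*.

In this paper we prove the prediction for the tree of level loops of a large random patch. Write $\omega=2\cos(\pi/p)$. For integer $p$, the whole tree converges to the tree of level loops of a GFF on a critical LQG disk, and the loops correspond to a height gap $p/(p-1)$. This covers the ice model ($p=3$), and the colorful quadrangulations that encode Eulerian orientations of general maps ($p=2$, see [BE20]). For non-integer $p$, we obtain at least the first $\lfloor p\rfloor-1$ generations. We do not prove the convergence of graph distances or of a conformal embedding.

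The main idea is to ignore one level out of $p$, and to resolve the saddle points of the other levels with probabilities that depend on the level. The six-vertex model then becomes exactly a model of nested loops with $p-1$ types of regions. We solve the resulting system explicitly, and find that all the types have the same scaling limit.

We end with related works and the ideas we take from them.

- The decomposition along loops is that of Borot, Bouttier and Guitter [BBG12]. Our ratios of sines resemble the weights of Pasquier's height models [Pas87].
- The functions $r_0,r_1$ of Section 4 are a form of the theta-function parametrization of [Kos00, EZ20, BE25].
- The link between peeling and growth-fragmentations comes from [Bud16, BBCK18].
- For $O(n)$ loop models, which have one type of region, limits of perimeters and volumes were obtained in [CCM17, ADH26, Kam23, Kam24]. These works include the logarithmic correction at $n=2$.
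- The endpoint $\omega=2$, which we exclude, is the Fortuin–Kasteleyn model with $q=4$. Its encoding walk converges [DHPW25], and a conformal and metric limit is given in the preprint [OAI26a].

**Outline of the paper.** Section 2 defines the objects and states the results. Section 3 gives the recursive decomposition, and Section 4 solves its equations. Section 5 proves the scaling limit. Section 6 discusses consequences and open questions.

## 2. Definitions

### 2.1. Patches

A *labeled map* is a rooted planar map whose vertices carry integer labels, differing by $\pm1$ along each edge. A *patch* of *perimeter* $k\geq1$ is a labeled map whose inner faces are quadrangles, and whose root face has degree $2k$ and labels $0,1,\dots,0,1$, starting from the root corner. The map reduced to one vertex is the patch of perimeter $0$.

A quadrangle is *bicolored* if it carries only two distinct labels. Such faces are dual to alternating vertices. The *volume* $V$ of a patch is its number of vertices, which is $k+1$ plus its number of inner faces.

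Throughout, $p\ge2$ is a fixed real number, and
$$\varphi=\frac\pi p,\qquad \omega=2\cos\varphi,\qquad m=\lfloor p\rfloor-1,\qquad [i]=\frac{|\sin i\varphi|}{\sin\varphi},$$
$$t_c=\frac{p\sin\varphi}{2\pi(2+\omega)^2},\qquad N(\ell)=\frac{p\,\ell^2}{4\log \ell}.$$
A *Boltzmann patch* of perimeter $k$ is sampled with probability proportional to $t_c^{V}\omega^{\#\text{bicolored inner faces}}$. The total weight is finite by Theorem 4.1. For $p=2$ and $p=3$, we have $1/t_c=4\pi$ and $1/t_c=4\sqrt3\pi$, the growth constants of [BE20]. For $p=3$, a Boltzmann patch conditioned on its volume is uniform.

### 2.2. Level loops

An edge labeled $(i,i+1)$ has *level* $i$. If $p$ is an integer, the level $i$ is *active* when $p\nmid i$. Otherwise, it is active when $1\le|i|\le m$. Every active level satisfies $[i]\ge1$ and $[i-1]+[i+1]=\omega[i]$.

We draw *diagonals* in the inner faces as follows.

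- In a face with three distinct labels, we join the two corners with the same label.
- In a bicolored face of active level $i$, we join the two corners labeled $i$ with probability $\frac{[i-1]}{\omega[i]}$, and the two corners labeled $i+1$ otherwise. These choices are independent.

Each resulting triangle has a *base*, which is the diagonal, and a *level*, which is that of its two other sides. The triangles of active level, glued along these other sides, form *rings*. The simple closed curves running through the rings are disjoint, and we call them *level loops*.

Let $\gamma$ be a loop of level $i$. Its *volume* $V(\gamma)$ is the number of vertices it surrounds, and its *length* is
$$\ell(\gamma)=\frac{\#\{\text{edges crossed by }\gamma\}}{(2+\omega)[i]}.$$
Its *sign* is $+1$ if the label increases when one enters it, and $-1$ otherwise. Its *index* is the sum of its sign and of the signs of the loops around it.

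**Convention.** If $p$ is not an integer, we discard every loop surrounded by a loop of index $\pm m$. The first $m$ generations of loops are always kept.

Suppose that $p$ is an integer, and partition $\mathbb Z$ into the pairs $\{qp,qp+1\}$ and the remaining singletons. Crossing a loop moves the label to an adjacent class. Hence the labels just inside a loop of index $j$ lie in the $j$-th class after $\{0,1\}$. The midpoint of this class is
$$\lambda(j)=\frac12+\frac{p}{m}\,j+e(j),\qquad e(j)=\begin{cases}0&\text{if } m\mid j,\\ \frac12-\frac{j\bmod m}{m}&\text{otherwise.}\end{cases}\tag{2.1}$$

For the ice model, the diagonals are deterministic. The labels modulo $3$ form a proper $3$-coloring, and the loops are the boundaries of its Kempe chains of colors $\{0,1\}$.

### 2.3. The critical quantum disk

Let $\mathcal D$ be a critical LQG disk of boundary length $1$, parametrized by the unit disk. We decorate it with an independent nested $\mathrm{CLE}_4$, whose loops carry independent uniform signs. A loop $\gamma$ has a quantum length $L(\gamma)$ and surrounds a quantum area $A(\gamma)$. Indices are defined as above, and the same convention applies for non-integer $p$.

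We use the following facts, from [AHPS23, Theorem 5.5], [AD22] and [Kam23, Theorem 1.2].

**(Q1)** With a suitable unit of area, the area $A$ of $\mathcal D$ has density $\rho(y)=y^{-2}e^{-1/y}\mathbf 1_{y>0}$. For boundary length $L$, the density is $\rho_L(y)=L^{-2}\rho(y/L^2)$.

**(Q2)** Run the uniform exploration of the $\mathrm{CLE}_4$, and at each splitting keep the component with the longer boundary. Let $\Xi$ be the process of its boundary length. The positive jumps of $\Xi$ are the lengths of the loops discovered. The negative jumps give the boundary lengths of the domains cut out. We call these domains and the interiors of these loops the *children* of $\mathcal D$. Given $\Xi$, they are independent decorated critical disks.

**(Q3)** Take a symmetric Cauchy process started at $1$, and kill it when it first jumps below half of its current value. Up to a linear time change, $\Xi$ is its Doob transform by $x\mapsto x^{-2}$. Moreover, $\Xi$ tends to $0$ in finite time.

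**(Q4)** Iterate the exploration, ranking children by decreasing boundary length. This gives domains indexed by words $u$ of positive integers, with lengths $L_u$ and areas $A_u$. Every loop bounds exactly one of them. Almost surely, $A_u=\sum_iA_{ui}$ for all $u$, and $\sum_{|u|=n}L_u^2\to0$.

Given the lengths in generation $n$, the probability that one of the corresponding areas exceeds $\eta$ is at most $\eta^{-1}\sum_{|u|=n}L_u^2$. Therefore, almost surely,
$$\{u:A_u\ge\eta\}\text{ is finite for every }\eta>0.\tag{2.2}$$

### 2.4. Results

**Definition 2.1.** Random patches $\mathfrak p_k$ of perimeter $k$ *converge to* $\mathcal D$ if there is a coupling in which the following holds almost surely. We have $V(\mathfrak p_k)/N(k)\to A$, and each loop $\gamma$ of $\mathcal D$ is matched, for $k$ large, with a loop $\gamma^k$ of $\mathfrak p_k$, in such a way that:

1. $\ell(\gamma^k)/k\to L(\gamma)$ and $V(\gamma^k)/N(k)\to A(\gamma)$;
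2. on any finite set of loops, the matching is eventually injective and preserves signs, nesting and the number of surrounding loops;
3. for every $\eta>0$, there is a finite set of loops whose matches eventually include all the loops of $\mathfrak p_k$ of volume at least $\eta N(k)$.

**Theorem 2.2.** *Let $\omega=2\cos(\pi/p)\in[0,2)$.*

(a) *Boltzmann patches of perimeter $k$ converge to $\mathcal D$ as $k\to\infty$.*

(b) *If $n_k/N(k)\to y\in(0,\infty)$, then Boltzmann patches conditioned on $V=n_k$ converge to $\mathcal D$ conditioned on $A=y$.*

In (b), we use the version of the conditional law of the tree of domains that is continuous in $y$. It is constructed in Section 5.3.

Now let $p$ be an integer. For a vertex or a point $z$, let $J_n(z)$ be the sum of the signs of the $n$ outermost loops around $z$, or of all of them if there are fewer. By (2.1), $h_n(z)=\lambda(J_n(z))$ is the height reached after crossing these loops.

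**Theorem 2.3.** *Let $p\ge 2$ be an integer. Sample finitely many independent uniform vertices in a Boltzmann patch. As $k\to\infty$, their height sequences $(h_n)_{n\ge1}$ converge jointly in law to those of independent points sampled from the area measure of $\mathcal D$. Moreover, in $\mathcal D$,*
$$h_n-\frac12\ \xrightarrow[n\to\infty]{}\ \frac{\sqrt{2\pi}}{\arccos(-\omega/2)}\ \Phi$$
*in $L^2$, after integration against any smooth test function. Here $\Phi$ is a Dirichlet GFF with covariance $\sim-\frac1{2\pi}\log|z-z'|$, independent of the quantum disk.*

## 3. The recursive decomposition

### 3.1. The types of disks

We first describe what can lie inside a loop.

**Definition 3.1.** A *disk of type $0$* is a patch. For an integer $1\le j<p-1$, a *disk of type $j$* and perimeter $k$ is a rooted planar map with integer labels such that:

- the root face has degree $k$ and all its vertices are labeled $j+1$; its edges are called *bonds*;
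- the labels differ by $\pm1$ along every other edge;
- each inner face is a quadrangle with no bond, or a triangle with exactly one bond.

If $p$ is an integer, a disk of type $m=p-1$ is a patch with labels shifted by $p$. A disk of type $-1$ is the image of a disk of type $1$ under $h\mapsto1-h$.

A disk receives a weight $t$ per vertex, $\omega$ per bicolored quadrangle, $\sigma_j=[j][j+1]$ per bond, and $1/[i]$ per triangle of level $i$. For $0\le j\le m$, let $F_j(k)$ be the total weight of disks of type $j$ and perimeter $k$. In particular, $F_j(0)=t$.

We draw diagonals in the quadrangles as in Section 2.2, and multiply the weight by the probability of the choices. This leaves $F_j(k)$ unchanged. The rule is invariant under $h\mapsto1-h$, and also under $h\mapsto h+p$ when $p$ is an integer.

The probabilities were chosen so that the weights factorize. Consider a quadrangle whose diagonal is labeled $j+1$, with $1\le j<p-1$, and whose triangles have levels $i$ and $i'$. Its weight is $1$ if $i\neq i'$, it is $[j]/[j+1]$ if $i=i'=j+1$, and it is $[j+1]/[j]$ if $i=i'=j$. In all cases, it equals
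$$\frac{\sigma_j}{[i]\,[i']}.\tag{3.1}$$
Thus such a diagonal behaves as a bond. A quadrangle whose diagonal is labeled $0$ or $1$ is never bicolored, because $[0]=0$. It has weight $1$ and exactly one triangle of active level $i$, with $[i]=1$.

### 3.2. Rings and equations

Let $0\le j<m$. The *gasket* of a disk of type $j$ consists of the vertices outside all loops. They are joined by their edges of level $0$ if $j=0$, and by their bonds and diagonals if $j\ge1$. The *size* of a face of the gasket is half its degree if $j=0$, and its degree otherwise.

**Lemma 3.2.** *A disk of type $j$ with its diagonals is determined bijectively by its gasket and the contents of the inner faces of the gasket. The gasket is any rooted planar map, bipartite if $j=0$. If $j=0$, a face of size $2$ may be empty, with weight $\omega$. Every other inner face contains a ring around a disk of type $j\pm1$. For a face of size $a\geq1$, these contents have total weights*
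$$q_j^+(a)=\sum_{b\ge0}\binom{a+b-1}{b}\frac{F_{j+1}(b)}{[j+1]^{a+b}},\qquad q_j^-(a)=\sum_{b\ge0}\binom{a+b-1}{b}\frac{F_{j-1}(b)}{[j]^{a+b}}\quad(j\ge1),$$
*and $q_0^-=q_0^+$.*

*Proof.* A loop cuts each of its triangles into a neighborhood of the apex and a neighborhood of the base. Hence the region outside all loops retracts onto the gasket together with its empty faces and its root face. The gasket is therefore connected, and each of its other faces contains exactly one outermost loop.

If $j\ge1$, the sides of such a face are the outer bases of the ring. If $j=0$ and the loop has level $1$, the outer bases are the $a$ diagonals that cut off the corners labeled $0$ of the face. Level $-1$ is symmetric. The same description, applied to the $b$ inner bases, shows that the inside is a disk of perimeter $b$. It is a single vertex when $b=0$.

Fix one outer base. The ring is determined by the order of its other $a+b-1$ triangles, and we root the inner disk at the first inner base. Conversely, any such data can be glued. The triangles then pair up across the diagonals into properly labeled quadrangles. The weights are given by (3.1). ∎

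Set $q_j=q_j^++q_j^-$ and delete the root edge of the gasket. Either the edge is a bridge, or an inner face merges with the root face. For $k\ge1$, this gives
$$F_0(k)=\sum_{a+b=k-1}F_0(a)F_0(b)+\omega F_0(k+1)+\sum_{a\ge1}q_0(a)F_0(k+a-1),\tag{3.2}$$
$$\frac{F_j(k)}{\sigma_j}=\sum_{a+b=k-2}F_j(a)F_j(b)+\sum_{a\ge1}q_j(a)F_j(k+a-2)\qquad(1\le j<m).\tag{3.3}$$
If $p$ is an integer, the relation $F_m=F_0$ closes the system.

**Lemma 3.3.** *Let $p$ be an integer and $\eta>0$ be small enough. The closed system has at most one solution with given values $F_j(0)$ and with $|F_j(k)|\le\eta^{k+1}$ for all $j,k$.*

*Proof.* Let $\Delta$ be the difference of two solutions. Put $\delta=\eta^{1/3}$ and $D=\sup_{j,k}\delta^{-k}|\Delta_j(k)|<\infty$. For both solutions, $|q_j(a)|\le C2^a\eta$, and their values of $q_j(a)$ differ by at most $C2^aD$. Subtracting the equations gives
$$|\Delta_j(k)|\le C(\eta\delta^{-2}+\delta)\,\delta^kD.$$
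Thus $D\le 2C\delta D$, and $D=0$. ∎

## 4. Solving the equations

### 4.1. The solution

Put $\beta=1/p$, $\alpha=1-\beta$, $c=1/(2+\omega)$ and $\psi_j=(j+\frac12)\varphi$. For $T\in(0,\infty)$, define
$$g(u)=\frac{\sin\beta u}{\sin u},\qquad G(u)=\sum_{n\in\mathbb Z}g(u+inT),\qquad r_n(u)=c\Big(1-\frac{G(u-n\pi)}{G(0)}\Big).$$
For $T=\infty$, take $G=g$. The function $G$ is even and real on the real axis, and $G(0)>0$. Modulo $iT$, its poles are the points $n\pi$ with $\sin n\varphi\ne0$, and they are simple. Since $g(u+\pi)+g(u-\pi)=-\omega g(u)$, we have
$$r_{n-1}+\omega r_n+r_{n+1}=1.\tag{4.1}$$

For $0\le j\le m$, set
$$x_j=[j+1]\,r_j+[j]\,r_{j+1},\qquad c_j=c\,([j]+[j+1])=c\,\frac{\sin\psi_j}{\sin\psi_0}.$$
For $j<m$, also set $y_j=r_{j+1}/[j+1]$. From these definitions and (4.1),
$$x_j+x_{j+1}=c_j+c_{j+1}=[j+1],\qquad x_j=c_j-(-1)^j\frac{c\,G}{G(0)},\qquad y_{j-1}+y_j=\frac{x_j}{\sigma_j}.\tag{4.2}$$

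Let $\Gamma_j$ be the line $\operatorname{Re}u=(j+\frac12)\pi$, oriented upwards and taken modulo $iT$. We define the real numbers
$$f_j(k)=\frac1{2\pi i}\int_{\Gamma_j}x_j^k\,r_1\,dr_0,\qquad t(T)=f_0(0).\tag{4.3}$$
By (4.2), each form $y_i\,dx_i$ differs from $r_1\,dr_0$ by $dr_0$ times a polynomial in $r_0$. It may therefore replace $r_1\,dr_0$ in (4.3).

**Theorem 4.1.** *The map $T\mapsto t(T)$ is an increasing bijection from $(0,\infty]$ onto $(0,t_c]$. At $t=t(T)$, we have $F_j(k)=f_j(k)$ for all $0\le j\le m$ and $k\ge0$.*

We will use another form of (4.3). Define $\tilde g$ and $\tilde G$ as $g$ and $G$, with $\cos\beta u$ in place of $\sin\beta u$. Then $G(u-\pi)=-\cos\varphi\,G(u)+\sin\varphi\,\tilde G(u)$, so that
$$f_j(k)=\frac{c^2\sin\varphi}{2\pi i\,G(0)^2}\int_{\Gamma_j}x_j^k\,\tilde G\,dG.\tag{4.4}$$
Since $\tilde gg'-g\tilde g'=\beta/\sin^2u$, we have $\int_{\Gamma_0}\tilde g\,dg=i\beta$. Hence $t(\infty)=t_c$. Each $f_j(k)$ is analytic in $T\in(0,\infty)$ and continuous at $T=\infty$.

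For small $T$, we use Poisson summation, which gives
$$T\,G\big((j+\tfrac12)\pi+iv\big)=\frac{(-1)^j\pi}{2i}\sum_{n}\Big(\frac{e^{i\psi_j}}{\cos(\frac\varphi2+\frac{in\pi^2}T)}-\frac{e^{-i\psi_j}}{\cos(\frac\varphi2-\frac{in\pi^2}T)}\Big)e^{2\pi inv/T},$$
$$T\,G(0)=\sum_n\frac{\pi\sin\varphi}{\cos\varphi+\cosh(2n\pi^2/T)}.$$
Put $Q=e^{-\pi^2/T}$. On $\Gamma_j$, the functions $x_j$ and $r_1$ are power series in $Q$, whose coefficients are trigonometric polynomials in $2\pi v/T$. The constant term of $x_j$ is $c_j-c\sin\psi_j/\sin\psi_0=0$. We obtain:

**(P)** For small $T$, we have $|x_j|\le CQ$ on $\Gamma_j$, and $|f_j(k)|\le(CQ)^{k+1}$. Each $f_j(k)$ is a convergent power series in $Q$, whose coefficients are rational functions of $e^{i\varphi/2}$.

### 4.2. Two lemmas

Let
$$w_j(x)=\sum_{k\ge0}f_j(k)\,x^{-k-1},\qquad M_j(x)=w_j(x)+w_{j+1}([j+1]-x).$$
Let $S_j$ be the strip between $\Gamma_j$ and $\Gamma_{j+1}$, taken modulo $iT$.

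**Lemma 4.2.** *Let $0\le j<m$ and $T\le\infty$. Then $f_j(0)=f_{j+1}(0)$. Suppose moreover that $|x_i|\le R_i$ on $\Gamma_i$ for $i=j,j+1$. If $|x|>R_j$ and $|[j+1]-x|>R_{j+1}$, then the equation $x_j(u)=x$ has exactly one solution in $S_j$, and this solution satisfies $y_j(u)=M_j(x)$.*

*Proof.* In $S_j$, the function $x_j$ has a single pole, at $(j+1)\pi$. The function $y_j$ is holomorphic in $S_j$ and vanishes to order at least two at this point. So $y_j\,dx_j$ is holomorphic, which proves the first claim.

By (4.2), $x_j-x$ has winding number zero along $\Gamma_j$ and along $\Gamma_{j+1}$. It thus has exactly one zero $u$ in $S_j$. This also holds for $T=\infty$, since $x_j$ then tends exponentially fast to $c_j\neq x$ at both ends of the strip. By the residue theorem,
$$y_j(u)=\frac1{2\pi i}\int_{\Gamma_j}\frac{y_j\,dx_j}{x-x_j}+\frac1{2\pi i}\int_{\Gamma_{j+1}}\frac{y_j\,dx_j}{[j+1]-x-x_{j+1}}.$$
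Expanding both fractions gives $M_j(x)$. ∎

In the next lemma, dots denote derivatives in $T$ at fixed $u$.

**Lemma 4.3.** *The function $\Omega=\dot r_1r_0'-\dot r_0r_1'$ does not depend on $u$. We have $dt/dT=T\Omega/2\pi$, and this never vanishes.*

*Proof.* By (4.1), $\Omega$ has period $\pi$. It also has period $iT$, because $\dot r_n(u+iT)=\dot r_n(u)-ir_n'(u)$. At $u=0$, and for every $T$, the function $r_0$ vanishes to order at least two and $r_1$ has a simple pole. So $\Omega$ is an elliptic function without poles, hence a constant. Differentiating (4.3) and integrating by parts gives $dt/dT=\frac1{2\pi i}\int_{\Gamma_0}\Omega\,du$, as the two boundary terms cancel.

We now locate the zeros of $G'$ in the rectangle $\mathcal R=[0,\pi]+i[0,T/2]$. The function $G$ is real on the top, left and bottom sides. On the right side,
$$\operatorname{Im}G(\pi+iv)=\sin\varphi\sum_n\frac{\cosh\beta(v+nT)}{\sinh(v+nT)}.$$
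Each term has a negative derivative, and the sum vanishes at $v=T/2$. Near $u=\pi$, we have $G(u)=\sin\varphi/(\pi-u)+O(1)$. By the minimum principle, $\operatorname{Im}G>0$ inside $\mathcal R$.

It follows that $G'\neq0$ on the three open real sides, and that $G$ increases as they are traversed counterclockwise. Thus $G$ is injective on $\partial\mathcal R$. By the argument principle applied to $1/(G+i)$, it is injective in $\mathcal R$. So the only zeros of $G'$ in $\mathcal R$ are $0$ and $iT/2$.

Suppose that $\Omega=0$, and let $\xi=\dot r_0/r_0'=\dot r_1/r_1'$. This meromorphic function is odd and real on the real axis. It satisfies $\xi(u+\pi)=\xi(u)$ and $\xi(u+iT)=\xi(u)-i$. It is regular at $0$, where $r_1'$ has a double pole. It is regular at $iT/2$, since $G'(\pi+iT/2)\ne0$. By the previous paragraph and the symmetries, it is entire. Then $\xi'$ is constant, which contradicts the two translation rules. ∎

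### 4.3. Proof of Theorem 4.1

The first statement follows from Lemma 4.3, since $t(0^+)=0$ and $t(\infty)=t_c$.

*Step 1: the $f_j$ satisfy (3.2) and (3.3) for small $T$.* Define $q_j^\pm$ using $f$ in place of $F$, and put $U^\pm(x)=\sum_aq_j^\pm(a)x^{a-1}$. Then $U^+(x)=w_{j+1}([j+1]-x)$, and $U^-(x)=w_{j-1}([j]-x)$ for $j\geq1$. By (P), both are holomorphic for $|x|<1/4$.

Let $1\le j<m$ and $|x|<1/4$. Between $\Gamma_{j-1}$ and $\Gamma_{j+1}$, the function $x_j-x$ has two poles, and hence two zeros $u^\pm$. The product $y_j(u^+)y_j(u^-)$ is symmetric in these zeros, so it is holomorphic in $x$. For $CQ<|x|<1/4$, Lemma 4.2 and (4.2) show that it equals
$$(w_j+U^+)\,(x/\sigma_j-w_j-U^-).$$
The vanishing of the coefficient of $x^{-k}$ is exactly (3.3).

For $j=0$, the even function $r_0-x$ has two zeros $\pm u$ in the strip $|\operatorname{Re}u|<3\pi/2$. The function $r_0r_1r_{-1}$ is even and regular at $0$, so its value at $\pm u$ is holomorphic in $x$. By Lemma 4.2 and (4.1), this value is
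$$x\,(w_0+U^+)\,(1-\omega x-w_0-U^+).$$
The vanishing of the coefficient of $x^{-k}$ is (3.2).

*Step 2: $p$ is an integer and $T$ is small.* The map $u\mapsto p\pi-u$ exchanges $r_0$ with $r_p=x_m$, and $r_1$ with $r_m=y_{m-1}$. It sends $\Gamma_0$ to $\Gamma_m$ with the opposite orientation. Since $dx_m=-dx_{m-1}$, this gives $f_m=f_0$. Also $f_j(0)=t(T)$ for all $j$, by Lemma 4.2.

By Euler's formula, a disk with $n$ vertices has $O(n)$ edges. So these disks have total weight at most $(Ct)^n$. A disk of perimeter $k$ has at least $1+k/2$ vertices. This is clear for patches, and for the other types it holds because each inner face of the gasket contains a vertex. Therefore $F_j(k)\le(C't)^{1+k/2}$ for small $t$. Lemma 3.3 and (P) now give $F=f$.

*Step 3: $p$ is arbitrary and $T$ is small.* Fix $j$ and $k$, and let $p>j+1$ vary. By Definition 3.1, the coefficients of $F_j(k)$ in $t$ are rational functions of $e^{i\varphi/2}$. By (P), so are the coefficients in $Q$ of $F_j(k)|_{t=t(T)}-f_j(k)$. They vanish for all large integers $p$ by Step 2, hence identically.

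*Step 4: $T$ is arbitrary.* The series $F_j(k)$ has nonnegative coefficients. By Lemma 4.3, it continues analytically along $(0,t_c)$. By Pringsheim's theorem, it converges there, and it equals $f_j(k)$. The case $t=t_c$ follows by monotone convergence. ∎

### 4.4. Asymptotics

We define the *length* of a disk of type $j$ and perimeter $k$ as $\ell=kc/c_j$. A *Boltzmann disk* is sampled according to its weight at $t=t_c$. We write $\hat F_j(k)=c_j^{-k}F_j(k)|_{t=t_c}$.

**Proposition 4.4.** *Let $0\le j\le m$.*

(a) *As $k\to\infty$, we have $\hat F_j(k)\sim\dfrac{c^2\sin\varphi}{\pi\ell^2}$.*

(b) *For a Boltzmann disk of type $j$ and length $\ell\to\infty$, the ratio $V/N(\ell)$ converges in law to the density $\rho$.*

(c) *Let $j<m$ and $t=t_c$. Let $x\to c_j$ with $|x|\ge c_j$ and $|[j+1]-x|\ge c_{j+1}$, and put $\varepsilon=\operatorname{Im}x$. Then*
$$M_j(x)=\frac{c}{[j+1]}-\sin\varphi\,\big(|\varepsilon|+i\varepsilon\cot((j+1)\varphi)\big)+o(\varepsilon).$$

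*Proof.* We first bound $x_j$ on $\Gamma_j$. Write $u=(j+\frac12)\pi+iv$ and $Z=1-x_j/c_j$. For $T=\infty$,
$$Z=p\sin\psi_0\;\frac{\cosh\beta v+i\cot\psi_j\sinh\beta v}{\cosh v},\qquad \frac{|Z|^2}{\operatorname{Re}Z}=p\sin\psi_0\;\frac{1+\sinh^2\beta v/\sin^2\psi_j}{\cosh v\,\cosh\beta v}.$$
We have $\sin\psi_j\ge\sin\psi_0\ge\sqrt2\beta$ and $|\sinh\beta v|\le2\beta|\sinh(v/2)|$. So the last numerator is at most $\cosh v$. Since $p\sin\psi_0\le\pi/2$, we get $|Z|^2\le\frac\pi2\operatorname{Re}Z$.

For finite $T$, the function $Z$ is a positive multiple of a sum of translates of the previous one. It thus stays in the sector $|\arg Z|\le\frac\pi2-\psi_0$. For large $T$, it is also uniformly close to the previous function on $|v|\le T/2$. Hence $|Z|^2\le\frac74\operatorname{Re}Z$, and
$$|x_j|\le c_j\,e^{-\operatorname{Re}Z/8}\quad\text{on }\Gamma_j,\text{ for all large }T\le\infty.\tag{4.5}$$
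For $|v|\le T/2$, the quantity $\operatorname{Re}Z$ is of order $e^{-\alpha|v|}$, and $\tilde G$ and $G'$ are $O(e^{-\alpha|v|})$. This justifies dominated convergence in (4.4) below.

(a) Take $T=\infty$ and $\zeta=(-1)^jg$, so that $kZ=p\ell\zeta$. As $v\to\pm\infty$, we have $g\sim e^{\pm i\alpha u}$ and $\tilde g\sim\mp ig$. Each end of $\Gamma_j$ therefore contributes asymptotically
$$i\int_0^\infty e^{-p\ell\zeta}\zeta\,d\zeta=\frac{i}{(p\ell)^2}$$
to $\int(x_j/c_j)^k\,\tilde g\,dg$. Inserting this in (4.4) gives (a).

(b) Fix $z>0$, and choose $T$ so that $\mu=e^{-\alpha T/2}$ equals $z/(2p\ell)$. Define $s$ by $\alpha(u-iT/2)=j\pi+is$. Along $\Gamma_j$, the variable $s$ moves on a horizontal line with $|\operatorname{Im}s|<\pi/2$. For bounded $s$,
$$G=2\mu(-1)^j\cosh s+o(\mu),\qquad \tilde G=2i\mu(-1)^j\sinh s+o(\mu),\qquad kZ\to z\cosh s.$$
From (4.4) and (a), we obtain
$$\mathbb E\Big[\Big(\frac{t(T)}{t_c}\Big)^V\Big]\longrightarrow\frac{z^2}2\int_{\mathbb R}e^{-z\cosh s}\sinh^2s\,ds=zK_1(z)=\int e^{-z^2y/4}\rho(y)\,dy,$$
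where $K_1$ is the modified Bessel function.

It remains to estimate $t(T)$. We evaluate $\Omega$ at $u=iT/2$. There $r_0'=0$, $\dot r_0\sim cp\alpha\mu$ and $r_1'\sim-2cp\alpha\mu\sin\varphi$. Hence $dt/dT\sim c^2p^2\alpha^2\sin\varphi\;T\mu^2/\pi$. Integrating from $T$ to $\infty$ gives
$$1-\frac{t(T)}{t_c}\sim2p\alpha T\mu^2\sim\frac{z^2}{4N(\ell)}.$$
So the Laplace transform of $V/N(\ell)$ converges to that of $\rho$.

(c) The two constraints force $x-c_j=i\varepsilon+O(\varepsilon^2)$. By (a), $M_j$ is continuous on the set they define, so we may assume that they are strict. By (4.5), Lemma 4.2 applies with $R_i=c_i$.

The function $g$ has no zero in the closure of $S_j$. So the solution $u$ satisfies $|\operatorname{Im}u|\to\infty$ as $x\to c_j$. At the two ends of the strip, $g(u-n\pi)/g(u)\to(-1)^ne^{\pm in\varphi}$. Therefore
$$M_j(x)=y_j(u)=\frac{c-e^{\pm i(j+1)\varphi}\,i\varepsilon}{[j+1]}+o(\varepsilon).$$
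The coefficients $F_i(k)$ are nonnegative, so $|M_j(x)|\le M_j(c_j)$. This determines the sign, and gives (c). ∎

## 5. The scaling limit

### 5.1. Exploring one branch

Take a Boltzmann disk of type $j<m$. Delete the root edge of its gasket repeatedly, as in (3.2) and (3.3), until a single vertex remains. When the edge is a bridge, continue in the part with the larger perimeter, breaking ties by a fixed rule.

The other part is a *child* with mark $0$. When a ring is revealed, the disk inside it is a child, marked by the sign of the loop. Given the exploration, the children are independent Boltzmann disks. We rank them by decreasing length, and write $\ell_i,s_i,V_i$ for their lengths, marks and volumes. The children of $\mathcal D$ are marked in the same way.

**Lemma 5.1.** *Let $(K_n)$ be the perimeter process started from $k$, and let $\tau_\epsilon$ be the first time when $K_n\le\epsilon k$. As $k\to\infty$, the process $K_{\lfloor k\,\cdot\rfloor}/k$ stopped at $\tau_\epsilon$ converges in law to $\Xi$ stopped in the same way, up to a linear time change. Jointly, the children of length of order $k$ converge with their marks to the marked jumps of $\Xi$. For such a child inside a loop $\gamma$, the ratio of $\ell(\gamma)$ to its length tends to $1$ in probability.*

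*Proof.* Define a measure $\nu_j$ on $\mathbb Z$ by its Fourier transform: with $x=c_je^{i\theta}$,
$$\hat\nu_0(\theta)=\omega x+2M_0(x),\qquad \hat\nu_j(\theta)=\frac{\sigma_j}{x}\big(M_j(x)+M_{j-1}([j]-x)\big)\quad(j\ge1).$$
Its coefficients are nonnegative. They list the terms of (3.2) and (3.3), according to the change of perimeter.

We apply Proposition 4.4(c), together with the identities
$$\omega=2\cos\varphi,\qquad \frac c{[j]}+\frac c{[j+1]}=\frac{c_j}{\sigma_j},\qquad \sin\varphi\,\big(\cot j\varphi-\cot(j+1)\varphi\big)=\frac1{\sigma_j}.$$
The imaginary terms of first order cancel, and
$$\hat\nu_j(\theta)=1-C_j|\theta|+o(\theta),$$
where $C_0=2c\sin\varphi$ and $C_j=2\sigma_j\sin\varphi$ for $j\geq1$. So $\nu_j$ is a probability measure. The walk with steps $\nu_j$, rescaled by $k$ in time and space, converges to a symmetric Cauchy process.

By (3.2) and (3.3), the law of $(K_0,\dots,K_n)$ has density
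$$\frac{\hat F_j(K_n)}{\hat F_j(k)}\prod_{i\le n}\chi_i$$
with respect to this walk, when we also record the nature of each step. Here $\chi_i=0$ for a bridge step that keeps the smaller part, $\chi_i=\frac12$ for a tie, and $\chi_i=1$ otherwise.

At time $\tau_\epsilon$, this density is bounded by $C\epsilon^{-2}$. By Proposition 4.4(a), it converges to the density described in (Q3), which is almost surely a continuous functional of the Cauchy process. This proves the convergence on the event $\{\tau_\epsilon\le Rk\}$. The limiting mass of this event tends to $1$ as $R\to\infty$, by (Q3).

Large negative steps are bridges, and large positive steps are rings. Since $c_j+c_{j+1}=[j+1]$, Lemma 3.2 gives
$$c_j^a\,q_j^+(a)=\mathbb E\big[\hat F_{j+1}(B_a)\big],$$
where $B_a$ is negative binomial with mean $ac_{j+1}/c_j$. The ratio $B_a/a$ concentrates exponentially fast. By Proposition 4.4(a),
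$$c_j^a\,q_j^+(a)\sim\frac{\sin\varphi}\pi\,\frac{c_j^2}{a^2}.$$
The same argument gives the same equivalent for $q_j^-$. So the signs of large rings are asymptotically independent and uniform.

Finally, the inner perimeter $b$ of a large ring satisfies $b/c_{j\pm1}\sim a/c_j$ in probability, where $c_{-1}=c_1$. The loop crosses $a+b$ edges. Hence both $\ell(\gamma)$ and the length of the child are equivalent to $ac/c_j$. ∎

### 5.2. Proof of Theorem 2.2(a)

*One generation.* Consider a Boltzmann disk of type $j<m$ and length $\ell\to\infty$. We claim that, in law for the product topology,
$$\Big(\frac{V}{N(\ell)},\ \Big(\frac{\ell_i}{\ell},s_i,\frac{V_i}{N(\ell)}\Big)_{i\ge1}\Big)\longrightarrow\big(A,(L_i,s_i,A_i)_{i\ge1}\big).\tag{5.1}$$

Let $I$ be the set of children born up to time $\tau_\epsilon$ and of length larger than $\delta\ell$. By Lemma 5.1 and Proposition 4.4(b), their lengths, marks and volumes converge jointly. In particular, their total volume $V_I$, divided by $N(\ell)$, converges to the corresponding area $A_{\epsilon,\delta}$. Therefore
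$$\mathbb E\big[e^{-V_I/N(\ell)}-e^{-V/N(\ell)}\big]\longrightarrow\mathbb E\big[e^{-A_{\epsilon,\delta}}\big]-\mathbb E\big[e^{-A}\big].$$
By (Q4), the right-hand side tends to $0$ as $\epsilon,\delta\to0$. Moreover, $V_I\le V$ and $V/N(\ell)$ is tight. So $(V-V_I)/N(\ell)$ tends to $0$ in probability as $\ell\to\infty$ and then $\epsilon,\delta\to0$.

Given the exploration, a child of length at least $\eta\ell$ has volume at least $\eta^2N(\ell)$ with probability at least $1/2$, for large $\ell$. Hence, with high probability, all such children belong to $I$. This proves (5.1).

*All generations.* We now explore each child. The symmetry $h\mapsto1-h$ turns type $-1$ into type $1$. For integer $p$, the symmetry $h\mapsto h-p$ turns type $m$ into type $0$. For non-integer $p$, we stop at disks of type $m$, in accordance with our convention.

We obtain a family $(\ell_u,s_u,V_u)$ indexed by words. The loops correspond to the words with a nonzero mark, and nesting corresponds to the prefix order. By conditional independence and induction on the generation, (5.1) gives
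$$\big(\ell_u/k,\ s_u,\ V_u/N(k)\big)_u\longrightarrow(L_u,s_u,A_u)_u.\tag{5.2}$$
In the induction, the volume of a disk is approximated by the total volume of finitely many of its children, as above.

By Skorokhod's theorem, we may assume that (5.2) and the convergence of the loop lengths hold almost surely. We match the loops that have the same word. This gives conditions 1 and 2 of Definition 2.1.

For condition 3, consider the finite set $\mathcal U=\{u:A_u\ge\eta/2\}$, see (2.2). For each explored $u\in\mathcal U$, we have $\sum_iV_{ui}\le V_u$ and $\sum_iA_{ui}=A_u$. So, for $k$ large, every child of $u$ outside $\mathcal U$ has volume less than $\eta N(k)$. The same then holds for the descendants of these children. ∎

### 5.3. Proof of Theorem 2.2(b)

**Lemma 5.2.** *For a Boltzmann patch of perimeter $k\to\infty$,*
$$\sup_n\big|N(k)\,\mathbb P(V=n)-\rho(n/N(k))\big|\longrightarrow0.$$

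*Proof.* Let $\phi_k$ be the characteristic function of $V$. By Fourier inversion and Proposition 4.4(b), it suffices to prove that $|\phi_k(\theta)|\le C(N(k)|\theta|)^{-2}$ for $0<|\theta|\le\pi$.

We choose a scale $b$ and a set $B$ of perimeters such that $|\phi_{b'}(\theta)|\le1-\delta$ for all $b'\in B$, where $\delta>0$ does not depend on $\theta$.

- For small $|\theta|$, take $b$ with $N(b)|\theta|\in[1,2]$, and $B=[b,2b]$. The bound follows from Proposition 4.4(b).
- For the remaining $\theta$, take $b=1$ and $B=\{1\}$. The bound holds because a patch of perimeter $1$ can have volume $2$ or $3$.

Explore the patch until time $\tau_{3/4}$. The perimeter is then at least $k/4$. Let $X$ be the number of children with mark $0$ and perimeter in $B$ found so far. When $k/b$ is large, each step produces such a child with conditional probability at least a constant times $1/b$. Also, $\tau_{3/4}/k$ has a positive limit in law. So $X\to\infty$ in probability as $k/b\to\infty$.

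By conditional independence, as soon as $k/b$ exceeds some constant,
$$|\phi_k(\theta)|\le\mathbb E\big[(1-\delta)^X\big]\sup_{k'\ge k/4}|\phi_{k'}(\theta)|\le4^{-4}\sup_{k'\ge k/4}|\phi_{k'}(\theta)|.$$
Iterating gives $|\phi_k(\theta)|\le C(b/k)^4$. Since $N(k)|\theta|\le C\max(1,(k/b)^2)$, the required bound follows. ∎

*The conditional law.* Let $L^{(i)}$ and $A^{(i)}$ be the length and area of the $i$-th longest child of $\mathcal D$ with mark $0$. We first check that $\mathbb E[(L^{(i)})^{-2}]<\infty$.

The process $\Xi$ visits each interval $[4^{-n}/2,4^{-n}]$. By scaling, there is a constant $C$ with the following property. After its first visit and before it halves again, $\Xi$ makes $i$ negative jumps larger than $4^{-n}/C$, with conditional probability at least $1-4^{-3}$. These time intervals are disjoint. Hence $\mathbb P(L^{(i)}\le4^{-n}/C)\le4^{-3n}$, which suffices.

Let $\Theta$ be a continuous function with values in $[0,1]$ of finitely many coordinates $(L_u,s_u,A_u)$, with $u\neq\varnothing$. Take $i$ larger than the first letters of these words, and put
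$$\mathbb E^y[\Theta]=\frac1{\rho(y)}\,\mathbb E\big[\Theta\ \rho_{L^{(i)}}(y-A+A^{(i)})\big].\tag{5.3}$$
By (Q1) and (Q2), this is a version of $\mathbb E[\Theta\mid A=y]$. It is continuous in $y$ by dominated convergence. Consequently, it does not depend on $i$, and it defines a probability measure $\mathbb P^y$ for every $y>0$.

Under $\mathbb P^y$, the law of the subtree of each child is absolutely continuous with respect to its unconditioned law. So additivity of areas and (2.2) hold in each such subtree.

Additivity also holds at the root. Indeed, consider $\mathbb E^y[\min(1,|y-\sum_{n\le R}A_n|)]$. It can be computed by (5.3) with $i=1$, after replacing $A^{(1)}$ by $y-A+A^{(1)}$ in the test function, because both expressions are continuous versions of the same conditional expectation. It then tends to $0$ as $R\to\infty$, by dominated convergence.

*Convergence.* In the patch, apply Lemma 5.2 to the $i$-th longest child with mark $0$, conditionally on everything outside this child. By (5.2) and Fatou's lemma,
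$$\liminf_k N(k)\,\mathbb E[\Theta;\,V=n_k]\ge\rho(y)\,\mathbb E^y[\Theta].$$
The same holds for $1-\Theta$, and $N(k)\mathbb P(V=n_k)\to\rho(y)$. So (5.2) holds under the conditioning, with limit $\mathbb P^y$. The loop lengths $\ell(\gamma)/k$ can be included among the coordinates. We conclude as in Section 5.2. ∎

### 5.4. Proof of Theorem 2.3

Every fixed point is almost surely surrounded by infinitely many $\mathrm{CLE}_4$ loops, and the area measure is independent of the loops. So, for each $n$, finitely many loops of generation $n$ surround all but an arbitrarily small part of the area. The first statement then follows from Theorem 2.2(a).

By the coupling of Miller and Sheffield, proved in [ASW19], $\sqrt{\pi/2}\,J_n$ converges to a GFF $\Phi$ in the stated sense. We have
$$\frac pm\sqrt{\frac2\pi}=\frac{\sqrt{2\pi}}{\pi-\varphi}=\frac{\sqrt{2\pi}}{\arccos(-\omega/2)}.$$
By (2.1), it remains to show that $\mathbb E[e(J_n(z))\,e(J_n(z'))]\to0$ for $z\ne z'$.

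Only finitely many loops surround both points. After the last of them, $J_n(z)$ and $J_n(z')$ evolve as independent simple random walks. Modulo $m$, such a walk becomes uniform on $\mathbb Z/m\mathbb Z$, or on a parity class if $m$ is even. These sets are symmetric and the function $e$ is odd, so $e$ has mean zero on each of them. This concludes the proof. ∎

## 6. Discussions

### 6.1. Well-charged trees

By [ADS26, Theorem 4.2], patches of perimeter $k$ with $n$ vertices are in bijection with well-charged trees of charge $k$ with $n$ leaves. Suppose that $k^2/(n\log k)$ stays in a compact subset of $(0,\infty)$. Proposition 4.4(a) and Lemma 5.2, with $p=3$, show that the number of these trees is equivalent to
$$\frac{(4\sqrt3\pi)^n\;3^{-k}}{8\sqrt3\,\pi\,n^2\log k}\,\exp\Big(-\frac{3k^2}{4n\log k}\Big).$$

### 6.2. The constant of the free field

The square of the constant in Theorem 2.3 is $2\pi/\arccos^2(-\omega/2)$. On the square lattice, it is $1/\arcsin(\omega/2)$; see [DKLM26] for $\sqrt3\le\omega\le2$ and the preprint [OAI26b] for $0<\omega\le2$. The two expressions agree at $\omega=2$. For the ice model, they are $9/(2\pi)$ and $6/\pi$. Summing over maps therefore changes the stiffness of the height function.

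### 6.3. Open questions

For non-integer $p$, one of the weights $\sin((i\pm1)\varphi)/\sin i\varphi$ is negative at level $i=m+1$, and our construction stops there. We expect the constant of Theorem 2.3 to remain valid for all $\omega\in[0,2)$, but a proof needs another definition of the deeper loops.

Our theorems concern maps with a long boundary, and the case of the sphere remains open. Finally, the tree of lengths and areas does not determine the quantum surface [AHPS23]. The convergence of distances, or of a conformal embedding, is thus a further problem.

## References

- [AD22] E. Aïdékon, W. Da Silva. Growth-fragmentation process embedded in a planar Brownian excursion. arXiv:2005.06372.
- [ADH26] E. Aïdékon, W. Da Silva, X. Hu. The scaling limit of the volume of loop-$O(n)$ quadrangulations. *Comm. Math. Phys.* 407 (2026).
- [ADS26] M. Albenque, E. Duchi, J. Schabanel. A tree bijection for Eulerian orientations on quartic maps. arXiv:2607.22208.
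- [AHPS23] J. Aru, N. Holden, E. Powell, X. Sun. Brownian half-plane excursion and critical Liouville quantum gravity. arXiv:2109.00275.
- [ASW19] J. Aru, A. Sepúlveda, W. Werner. On bounded-type thin local sets of the two-dimensional Gaussian free field. *J. Inst. Math. Jussieu* 18 (2019).
- [BBCK18] J. Bertoin, T. Budd, N. Curien, I. Kortchemski. Martingales in self-similar growth-fragmentations and their connections with random planar maps. *Probab. Theory Related Fields* 172 (2018).
- [BBG12] G. Borot, J. Bouttier, E. Guitter. A recursive approach to the $O(n)$ model on random maps via nested loops. arXiv:1106.0153.
- [BE20] M. Bousquet-Mélou, A. Elvey Price. The generating function of planar Eulerian orientations. arXiv:1803.08265.
- [BE25] M. Bousquet-Mélou, A. Elvey Price. Refined enumeration of planar Eulerian orientations. arXiv:2503.15046.
- [Bud16] T. Budd. The peeling process of infinite Boltzmann planar maps. *Electron. J. Combin.* 23 (2016).
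- [CCM17] L. Chen, N. Curien, P. Maillard. The perimeter cascade in critical Boltzmann quadrangulations decorated by an $O(n)$ loop model. arXiv:1702.06916.
- [DHPW25] W. Da Silva, X. Hu, E. Powell, M. D. Wong. Scaling limits of critical FK-decorated random planar maps with $q=4$. arXiv:2511.21480.
- [DKLM26] H. Duminil-Copin, K. K. Kozlowski, P. Lammers, I. Manolescu. Gaussian free field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$. arXiv:2603.06268.
- [EZ20] A. Elvey Price, P. Zinn-Justin. The six-vertex model on random planar maps revisited. arXiv:2007.07928.
- [Kam23] E. Kammerer. Distances on the $\mathrm{CLE}_4$, critical Liouville quantum gravity and $3/2$-stable maps. arXiv:2311.08571.
- [Kam24] E. Kammerer. Gaskets of $O(2)$ loop-decorated random planar maps. arXiv:2411.05541.
- [Kos00] I. Kostov. Exact solution of the six-vertex model on a random lattice. *Nuclear Phys. B* 575 (2000).
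- [LG13] J.-F. Le Gall. Uniqueness and universality of the Brownian map. *Ann. Probab.* 41 (2013).
- [Mie13] G. Miermont. The Brownian map is the scaling limit of uniform random plane quadrangulations. *Acta Math.* 210 (2013).
- [OAI26a] OpenAI. The critical Liouville quantum sphere and geometric limits of FK maps at $q=4$. Preprint, github.com/openai/math, 2026.
- [OAI26b] OpenAI. The Gaussian free field limit of the balanced six-vertex model with variance multiplier $1/\arcsin(c/2)$. Preprint, github.com/openai/math, 2026.
- [Pas87] V. Pasquier. Two-dimensional critical systems labelled by Dynkin diagrams. *Nuclear Phys. B* 285 (1987).
- [Sch98] G. Schaeffer. *Conjugaison d'arbres et cartes combinatoires aléatoires*. PhD thesis, Université Bordeaux I, 1998.
- [Tut63] W. T. Tutte. A census of planar maps. *Canad. J. Math.* 15 (1963).
- [ZJ00] P. Zinn-Justin. The six-vertex model on random lattices. arXiv:cond-mat/9909250.
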